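# Bubbling for the rank two Chern–Simons system on a torus: a complete classification

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Omega=\mathbb C/\Lambda$ be a flat torus and $G$ its Green function, so that $-\Delta G=\delta_0-1/|\Omega|$. Write $i'=3-i$. We study

$$\Delta u_i+\varepsilon^{-2}e^{u_{i'}}(1-e^{u_i})=8\pi\delta_{p_i},\qquad i=1,2. \tag{1}$$

This is the case $P_i=2p_i$ of

$$\Delta u_i+\varepsilon^{-2}e^{u_{i'}}(1-e^{u_i})=4\pi\sum_{p\in P_i}\delta_p, \tag{2}$$

where $P_1,P_2$ are effective divisors of degree $2k$.

Put $v_i=u_i-2\log\varepsilon$. A sequence of solutions with $\varepsilon\to0$ is *bubbling*, with finite blow-up set $S\neq\emptyset$, if:

- $v_1,v_2\to-\infty$ locally uniformly off $S$;
- $\sup_{B_r(q)}\max(v_1,v_2)\to\infty$ for all $q\in S$ and $r>0$.

This includes the "fully bubbling solutions of Liouville type" of [HZ], which satisfy further assumptions on the heights and positions of their maxima.

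### Known results

Lin and Wang [LW1] proved that the critical points of $G$ are the three half periods and at most one further pair $\pm a$.

The main theorem of Huang and Zhang [HZ] states that if $p_1-p_2$ is a half period and (1) has fully bubbling solutions of Liouville type, then $G$ has exactly three critical points. Their proof shows that the blow-up point is critical for both $G(\cdot-p_i)$, and that a certain quantity $\mathcal D^{(2)}$ is nonpositive there.

Assuming $\mathcal D^{(2)}<0$ and nondegeneracy, Huang [H] constructed bubbling solutions. Cheng, Li and Zhang [CLZ] proved their local uniqueness, and also relaxed the a priori assumptions of [HZ]. The scalar versions are due to Lin and Yan [LY]. For $p_1=p_2$ and three critical points, existence follows from [NT, CK, LW1]. These results do not decide whether bubbling occurs in (1) when $p_1\ne p_2$.

### New results

**Theorem 1.** *Let the torus and $p_1,p_2$ be arbitrary. Every bubbling sequence of (1) has exactly one blow-up point. A point $q$ is the blow-up point of some bubbling sequence if and only if*

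$$p_1-q=q-p_2\quad\text{and this point is a global minimum point of }G.$$

*In particular:*

1. *If $G$ has three critical points, bubbling occurs if and only if $p_1=p_2$.*
2. *If $G$ has five critical points, with extra pair $\pm a$, bubbling occurs if and only if $p_1-p_2=\pm2a$.*
3. *If $p_1-p_2$ is a half period, bubbling does not occur on any torus.*

So the hypothesis of the Huang–Zhang theorem is never satisfied, and bubbling with $p_1\neq p_2$ forces five critical points.

The solutions in case 2 have $\mathcal D^{(2)}=0$. Their width is of order $\varepsilon^{1/3}$, whereas the bubbles of [H] have width $\varepsilon^{1/2}$. To describe them, define for $a\ne0$

$$W_a(z)=c(a)e^{8\pi G(z)-8\pi G(z-a)},\qquad |z|^4W_a(z)\to1\quad(z\to0).$$

**Theorem 2.** *Let $a$ be a critical point of $G$ with $2a\neq0$, and let $p_1=q+a$, $p_2=q-a$. For every small $\varepsilon$, (1) has a solution, and these solutions bubble at $q$. For $z$ near $0$,*

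$$v_i(q+z)=\log\frac{8\lambda^2}{(\lambda^2+|z|^2)^2}+O(|z|^2+\lambda),\qquad \varepsilon^2=(C_a+o(1))\lambda^6.$$

*Here*

$$C_a=\frac3\pi\int_\Omega|\nabla\Theta_a|^2+24\pi^3D^2G(a)[\nabla G(2a),\nabla G(2a)]>0,$$

*and $\Theta_a$ is the odd solution of $-\Delta\Theta_a=W_{-a}-W_a$. Every sequence bubbling at $q$ eventually belongs to this family.*

The midpoint condition in Theorem 1 is a case of a necessary condition for any number of bubbles.

**Theorem 3.** *Suppose $P_1+P_2=2P$ for an integral divisor $P$. If a bubbling sequence of (2) has $k$ blow-up points $q_1,\dots,q_k$, then there is an elliptic function with divisor $P-2\sum q_j$ all of whose residues vanish. In particular, $2\sum q_j=\sum_{p\in P}p$ in $\Omega$.*

**Corollary.** *If solutions of $\Delta u+\varepsilon^{-2}e^u(1-e^u)=8\pi k\delta_0$ bubble at a set $S$ of $k$ points, then $S=-S$, and $S$ is a branch point of the Lamé curve.*

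This answers, for $k$-point blow-up sets, a question of Chai, Lin and Wang [CLW, §8.7.3].

We suppress the index of sequences and pass to subsequences freely. On $\mathbb R^2$ we use

$$\rho_0=\frac8{(1+|y|^2)^2},\qquad Z_0=\frac{1-|y|^2}{1+|y|^2},\qquad Z_j=\frac{2y_j}{1+|y|^2}\quad(j=1,2).$$

## 2. An inequality for critical points of $G$

The function $\log(|z|^4W_a)$ is harmonic near $0$, and its $z$-derivative at $0$ is $8\pi G_z(a)$. For critical points $a,b$ of $G$, set

$$D(a,b)=\lim_{r\to0}\Big(\int_{\Omega\setminus B_r}\sqrt{W_aW_b}-\frac\pi{r^2}\Big),\qquad D(a)=D(a,a).$$

For (1), $\mathcal D^{(2)}(q)$ is a positive multiple of $D(p_1-q)+D(p_2-q)$. The key observation is

$$D(a)+D(b)-2D(a,b)=\int_\Omega\big(\sqrt{W_a}-\sqrt{W_b}\big)^2>0\qquad(a\ne b). \tag{3}$$

The facts about $G$ in the next lemma are known [LW1, LW2, CKLW], and the evaluation of $D$ by periods follows [LW2, LW3]. Inequality (3) gives a short independent proof.

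**Lemma 1.**

(i) *The global minimum points of $G$ are $\pm m$ for some $m$. A critical point $a$ has $D(a)\le0$ if and only if $a=\pm m$.*

(ii) *A critical point $a$ with $2a\ne0$ is a nondegenerate global minimum, and $4a\neq0$. Moreover $W_a=|F'|^2$, where $F$ is meromorphic on $\mathbb C$, $|F|$ is periodic, and $F=z^{-1}+c_0+O(z)$ with $c_0=4\pi G_z(2a)$.*

*Proof.* Let $a,b$ be critical points. The function $\frac12\partial_z\log(W_aW_b)$ is elliptic, with simple poles of residues $-2,1,1$ at $0,a,b$. Exponentiating a primitive gives a meromorphic $f$ with

$$|f|^2=\sqrt{W_aW_b},\qquad f(z+\omega)=\chi_\omega f(z),\quad|\chi_\omega|=1\quad(\omega\in\Lambda).$$

Since $a,b$ are critical, we can normalize $f=z^{-2}+O(1)$. Thus $f=-F'$ for a meromorphic $F$. If $\Pi$ is a period parallelogram around $0$, Stokes' theorem gives

$$D(a,b)=\frac1{2i}\int_{\partial\Pi}\bar F\,dF.$$

Suppose $a+b\ne0$. By Abel's theorem some $\chi_\omega\ne1$. The affine maps taking $F(z)$ to $F(z+\omega)$ commute, so they have a common fixed point. After subtracting it, $F(z+\omega)=\chi_\omega F(z)$. Opposite sides of $\Pi$ then cancel, and $D(a,b)=0$.

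Suppose $a+b=0$. Then $f=\wp-\wp(a)=4\pi(G_{zz}-G_{zz}(a))$. Since $G_{z\bar z}$ is constant, we may take

$$F=-4\pi G_z+4\pi\big(G_{zz}(a)z+G_{z\bar z}\bar z\big).$$

The boundary integral is the signed area spanned by the two periods of $F$. Hence

$$D(a,-a)=-4\pi^2|\Omega|\det D^2G(a).$$

A global minimum point $m$ therefore has $D(m)\le0$, whether or not $2m=0$. If $a\ne\pm m$ is critical, (3) gives $D(a)>-D(m)\ge0$. This proves (i).

If $2a\ne0$, then $D(\pm a)=0$, so $a=\pm m$. Taking $b=-a$ in (3) gives $\det D^2G(a)>0$.

Now take $b=a$, with $F$ normalized so that $|F|$ is periodic. Abel's theorem for the elliptic function $F'/F$ shows that the only zero of $F$ is $2a$. Thus

$$\log|F|^2=4\pi G(z)-4\pi G(z-2a)+\text{const},$$

which gives $c_0$. If $4a=0$, this forces $F^2=\wp-\wp(2a)$. Then $F'(a)=0$ gives $\wp'(a)=0$, so $2a=0$, a contradiction. ∎

In particular, $\mathcal D^{(2)}<0$ never holds in (1) when $p_1\neq p_2$. Items 1–3 of Theorem 1 follow from its main assertion and Lemma 1.

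## 3. The local profile

**Lemma 2.** *A bubbling sequence of (2) has $|S|\le k$. If $|S|=k$, no point of $S$ is a vortex. In that case, for each $q\in S$ there are $x_q\to q$ and $\lambda_q\to0$, with $\varepsilon/\lambda_q\to0$, such that $\hat v_i(y)=v_i(x_q+\lambda_qy)+2\log\lambda_q$ satisfies*

$$\hat v_i\to\log\rho_0\ \text{ in }C^1_{\rm loc},\qquad e^{\hat v_i}\le C(1+|y|)^{-3}\ \text{ for }|y|\le r/\lambda_q, \tag{4}$$

*with $r>0$ fixed.*

*Proof.* The function $u_i$ is subharmonic where it is positive, so $u_i\le0$. Hence

$$\mu_i=e^{v_{i'}}(1-\varepsilon^2e^{v_i})\ge0,\qquad\int\mu_i=8\pi k.$$

We may assume $\mu_i\rightharpoonup4\pi\sum_S\sigma_i(q)\delta_q$. Away from $S$ and the vortices, Green's representation gives $\nabla v_i\to\nabla\Gamma_i$ locally uniformly, where

$$\Gamma_i=4\pi\sum_{q\in S}\sigma_i(q)G(\cdot-q)-4\pi\sum_{p\in P_i}G(\cdot-p).$$

If $\sigma_1(q)=\sigma_2(q)=0$, the Brezis–Merle inequality [BM] bounds $e^{v_1},e^{v_2}$ in $L^2$ near $q$. Then $v_1,v_2$ are bounded above there, contradicting $q\in S$.

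Off the vortices we have

$$\partial_{\bar z}(v_{1,z}v_{2,z})=-\tfrac14\partial_z\big(\mu_1+\mu_2+\varepsilon^2e^{v_1+v_2}\big). \tag{5}$$

Let $n_i$ be the multiplicity of $q$ in $P_i$. Then $v_{i,z}=n_i/(z-q)+O(1)$, while $\Gamma_{i,z}$ has residue $n_i-\sigma_i$. Multiply (5) by $z-q$, integrate over $B_r(q)\setminus\{q\}$, and pass to the limit. This gives

$$\sigma_1\sigma_2=(1+n_2)\sigma_1+(1+n_1)\sigma_2+\frac\tau{4\pi},\qquad\tau=\lim\varepsilon^2\int_{B_r(q)}e^{v_1+v_2}.$$

Thus $\sigma_1+\sigma_2\ge4$, with equality only if $\sigma_1=\sigma_2=2$ and $n_1=n_2=\tau=0$. Since $\sum_S(\sigma_1+\sigma_2)=4k$, we get $|S|\le k$. When $|S|=k$, equality holds at every point.

Assume $|S|=k$. Let $\max(v_1,v_2)$ attain its maximum over $\bar B_r(q)$ at $x_q$, and write this value as $\log(8/\lambda_q^2)$. Say $v_1$ attains it. We have $\hat v_i\le\log8$ and $0\le-\Delta\hat v_i\le8$.

By Harnack's inequality, $\hat v_1$ converges locally, and $\hat v_2$ either converges or tends to $-\infty$. In the second case the limit of $\hat v_1$ is harmonic and bounded above, hence constant. This contradicts the bound on $\int\mu_2$. So $\hat v_i\to U_i$ for both $i$, and $\tau=0$ gives $\varepsilon/\lambda_q\to0$.

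Now $-\Delta U_i=e^{U_{i'}}$, with masses $m_i=\int e^{U_{i'}}\le8\pi$. Entire solutions of finite mass satisfy (see [CSW])

$$U_i/\log|y|\to-m_i/2\pi,\qquad m_1m_2=4\pi(m_1+m_2).$$

Hence $m_1=m_2=8\pi$. The function $|U_1-U_2|$ is subharmonic and $o(\log|y|)$, so it is constant, and the equations then give $U_1=U_2$. By the Chen–Li classification [CL], $U_i=\log\rho_0$.

Finally, let $\hat\mu_i$ be the rescaled density, which is bounded. Green's representation gives

$$\hat v_i(y)=\frac1{2\pi}\int_{|x|<2r/\lambda_q}\log\frac{|x|}{|x-y|}\,\hat\mu_i(x)\,dx+O(1).$$

A large fixed disc carries mass at least $7\pi$, and its complement carries at most $\pi$. On the complement use

$$\log\frac{|x|}{|x-y|}\le\log(1+|y|)+\log^+\frac1{|x-y|}.$$

We obtain $\hat v_i\le(-\frac72+\frac12)\log(1+|y|)+C$. ∎

## 4. Proof of Theorem 3

Put $v=(v_1+v_2)/2$, $w=(v_1-v_2)/2$ and $g=\cosh w-1\ge0$. Then

$$\Delta v+e^v=4\pi\sum_{p\in P}\delta_p-\mathcal R,\qquad\mathcal R=e^vg-\varepsilon^2e^{2v}.$$

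Since $e^vg=\frac12(e^{v_1/2}-e^{v_2/2})^2$, Lemma 2 gives

$$0<T:=\int_\Omega(e^vg+\varepsilon^2e^{2v})\to0.$$

We use the classical zero-curvature form of Liouville's equation, and treat $\mathcal R$ as a curvature.

### Step 1: the holonomy

Define the periodic $\mathfrak{su}(2)$ connection

$$\mathcal A=\begin{pmatrix}\alpha&-\bar\beta\\ \beta&-\alpha\end{pmatrix},\qquad\alpha=\tfrac14(\bar\partial v-\partial v),\qquad\beta=\frac{e^{v/2}}{\sqrt8}\,dz.$$

With $J=\operatorname{diag}(1,-1)$, direct computation off the vortices gives

$$\mathcal F=d\mathcal A+\mathcal A\wedge\mathcal A=\tfrac i4\mathcal R\,J\,dx\wedge dy.$$

Choose a period parallelogram $\Pi$, with corner $z_0$, whose boundary avoids $S$ and the vortices. Let $A,B\in SU(2)$ be the transports for $dY=Y\mathcal A$ along its two sides.

On $\Pi$ make the gauge change $\operatorname{diag}(e^{i\vartheta/2},e^{-i\vartheta/2})$, where $\vartheta=\sum_{p\in P}\arg\frac{z-p}{z_0-p}$. It replaces $\alpha$ by $\alpha+\frac i2d\vartheta$ and $\beta$ by $e^{i\vartheta}\beta$. Since $P$ is integral, the new connection is smooth and single valued. The curvature is unchanged. Since $\deg P$ is even, the holonomy around $\partial\Pi$ is still $ABA^{-1}B^{-1}$.

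Let $Y(z)$ be the transport of the smooth connection along the segment from $z_0$ to $z$. Change gauge once more, by $Y^{-1}$. The resulting connection $\mathcal A'$ has no radial component about $z_0$, so $d\mathcal A'=Y\mathcal FY^{-1}$. Integrating this radially shows that

$$\int_\gamma|\mathcal A'|\le CT\quad\text{for every segment }\gamma\subset\Pi. \tag{6}$$

Therefore

$$ABA^{-1}B^{-1}=I+X+O(T^2),\qquad X=\int_\Pi Y\mathcal FY^{-1}=O(T).$$

Multiply on the left by $A^{-1}$, or on the right by $B$, and take traces:

$$\operatorname{tr}(A^{-1}X)=O(T^2),\qquad\operatorname{tr}(XB)=O(T^2). \tag{7}$$

The matrix $X$ is traceless, and

$$X_{11}=\frac i4\int_\Pi\mathcal R\nu,\qquad \nu=|Y_{11}|^2-|Y_{12}|^2.$$

### Step 2: the function $\nu$

By (6), we may compute $\nu$ up to $O(T)$ along any polygonal path with a bounded number of sides. Diagonal unitary factors on either side of $Y$ do not change $\nu$. By Duhamel's formula, transport along a path is within $C\int|\beta|$ of a diagonal unitary matrix.

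Fix a large $L$, and call the discs $B_{L\lambda_q}(x_q)$ the cores. A point outside the cores can be reached by a path that stays away from $S$, followed if necessary by a radial segment towards some $x_q$. By (4), this path has $\int|\beta|\le CL^{-1/2}+o(1)$. Thus, for $L$ large, eventually

$$\nu\ge\tfrac12\quad\text{outside the cores}. \tag{8}$$

Along a ray $y=se^{i\theta}$ in a core, the original connection has $\alpha\to0$ and $\beta\to e^{i\theta}ds/(1+s^2)$. Transport from radius $L$ to radius $s$ therefore tends to a rotation through the angle $\arctan L-\arctan s$. Since $L$ is arbitrary,

$$\nu(x_q+\lambda_qy)\to\cos(\pi-2\arctan|y|)=-Z_0(y)\quad\text{locally uniformly}. \tag{9}$$

### Step 3: $\int\mathcal R\nu\ge T/10$

We have $\int\rho_0^2=64\pi/3$ and $\int\rho_0^2Z_0=32\pi/3$. So (4) and (9) give

$$-\int\varepsilon^2e^{2v}\nu=\big(\tfrac12+o(1)\big)\int\varepsilon^2e^{2v}.$$

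For the other term, $\Delta w=e^v\sinh w$ in the cores. Hence $\Delta g\ge e^v\sinh^2w\ge2e^vg$. In the variable $y$, the circular mean $\bar g$ of $g$ thus satisfies $\Delta\bar g\ge\rho_0\bar g$ on $B_L$.

Put $\nu_0=-Z_0$. The positive function $2+\nu_0$ satisfies the reverse inequality, since $\Delta(2+\nu_0)=-\rho_0\nu_0\le\rho_0(2+\nu_0)$. The radial Wronskian then shows that $\bar g/(2+\nu_0)$ is nondecreasing in $|y|$.

We have

$$\int_{\mathbb R^2}\rho_0(\nu_0-\tfrac18)(2+\nu_0)=4\pi\int_{-1}^1(s-\tfrac18)(2+s)\,ds>0.$$

Choose $L$ so large that the integral over $B_L$ is positive too. The integrand changes sign once, from negative to positive. Multiplying it by the nonnegative nondecreasing function $\bar g/(2+\nu_0)$ gives

$$\int_{B_L}\rho_0\,g\,\nu_0\ge\frac18\int_{B_L}\rho_0\,g.$$

With (4), (8) and (9), this yields $\int e^vg\nu\ge\frac1{10}\int e^vg$, which proves the claim.

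### Step 4: conclusion

Let $\Gamma=(\Gamma_1+\Gamma_2)/2$ and $f=\exp\int\Gamma_z\,dz$. Then $f$ is meromorphic on $\mathbb C$, with divisor $P-2\sum q_j$ modulo $\Lambda$.

On $\partial\Pi$ we have $\beta\to0$ and $\nabla v\to\nabla\Gamma$. So $A\to\operatorname{diag}(e^{i\theta},e^{-i\theta})$, where $e^{-2i\theta}$ is the multiplier of $f$ along that side. By (7), $X_{11}\sin\theta=o(T)$. Step 3 then forces $\sin\theta=0$. The same argument applies to $B$, so $f$ is elliptic.

Integrating (5) over $B_r(q_j)$ and passing to the limit shows that $\Gamma_{1,z}\Gamma_{2,z}$ has zero residue at $q_j$. Each factor has residue $-2$, so $\Gamma_z=-2/(z-q_j)+O(|z-q_j|)$. Hence $f$ has zero residue at $q_j$. Abel's theorem gives the last assertion. ∎

*Proof of the Corollary.* Take $u_1=u_2=u$. The function $y=f^{-1/2}$ is periodic up to sign. It has a pole of order $k$ at $0$ and simple zeros on $S$.

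The residue condition says that $y''=0$ on $S$. So $y''/y$ is elliptic with only a double pole at $0$, and $y''=(k(k+1)\wp+c)y$ for a constant $c$. Thus $S$ lies on the Lamé curve.

The exponents of this equation at $0$ are $-k$ and $k+1$. The solution $y(z)-(-1)^ky(-z)$ has no $z^{-k}$ term, so it is entire and vanishes at $0$. It is bounded, hence zero. Therefore $S=-S$, which is the condition for a branch point. ∎

## 5. One bubble: necessity in Theorem 1

From now on we consider (1). Lemma 2 shows that a bubbling sequence has one blow-up point $q\notin\{p_1,p_2\}$.

### 5.1 Coordinates and a stability estimate

For $\xi$ near $q$, put $a_i=p_i-\xi$. Fix a small $r_0$ and a smooth even function $Q$ on $\Omega$ which equals $|z|^2$ on $B_{2r_0}$ and is positive elsewhere. Set

$$d=\sqrt Q,\qquad\rho=\frac{8\lambda^2}{(\lambda^2+Q)^2},\qquad Z=\frac{\lambda^2-Q}{\lambda^2+Q},\qquad h_i=Q^2W_{a_i}.$$

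The functions $h_i$ are smooth in $(z,\xi)$, and $h_i(0)=1$.

Let $\tilde\rho$ be the smooth extension of $2\Delta\log(1+\lambda^2/Q)$ across $0$. It equals $\rho$ on $B_{r_0}$ and is $O(\lambda^2)$ elsewhere. We have $\Delta\log(h_i\rho)=8\pi\delta_{a_i}-\tilde\rho$, so $\int\tilde\rho=8\pi$.

Write

$$v_i(\xi+z)=\log(h_i\rho)+\phi_i,\qquad t=\varepsilon^2/\lambda^2,\qquad x=(\phi_1,\phi_2,t).$$

Then (1) becomes

$$\mathcal E_i(x):=\Delta\phi_i+h_{i'}\rho e^{\phi_{i'}}-\tilde\rho-t\lambda^2\rho^2h_1h_2e^{\phi_1+\phi_2}=0.$$

We regard $t$ as a real unknown of either sign.

Fix a smooth radial $\chi\ge0$, supported in $B_1$, with integral $1$. Define

$$\ell_0(\phi)=\int\chi(y)\phi(\lambda y)\,dy,\qquad\ell_j(\phi)=\int y_j\chi(y)\phi(\lambda y)\,dy\quad(j=1,2),$$

and $\ell(x)=(\ell_j(\phi_1+\phi_2))_{j=0}^2$. On the functions $Z_j(\cdot/\lambda)$ these functionals form a positive diagonal matrix.

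We use the norms

$$\|\phi\|=\|\nabla\phi\|_{L^2}+|\ell_0(\phi)|,\qquad\|x\|=\|\phi_1\|+\|\phi_2\|+|t|,\qquad|\phi|_p=\Big(\int\rho|\phi|^p\Big)^{1/p}.$$

Let $\|\cdot\|_*$ be the norm dual to $\|\phi\|$. Constants below are independent of small $\lambda$ and of $\xi$.

We first show that

$$\int\rho e^{p|\phi|}\le C_p\quad\text{if }\|\phi\|\le1. \tag{10}$$

Extend $\phi|_{B_{r_0}}$ by inversion, and rescale by $\lambda$ to the round sphere with area form $\rho_0\,dy$. Trudinger's inequality there bounds the integral over $B_{r_0}$. By Jensen's inequality, the mean $c$ of $\phi$ on $B_{r_0}$ then satisfies $\lambda^2e^{p|c|}\le C_p$. Trudinger's inequality on $\Omega$, applied to $\phi-c$, bounds the remaining integral.

It follows that $|\phi|_p\le C_p\|\phi\|$, and that $\|\rho\phi\|_*\le C_p|\phi|_p$ for $p>1$. Direct integration gives

$$|d|_{3/2}\le C\lambda,\qquad|d^2|_p\le C_p\lambda^{2/p}\quad(p>1).$$

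Set $R_i=h_i\rho-\tilde\rho$ and $b_i=8\pi|G_z(a_i)|$. Taking $p=8/7$, we get

$$|R_i|\le C\rho(b_id+d^2),\qquad\|R_i\|_*\le C(b_i\lambda+\lambda^{7/4}). \tag{11}$$

**Lemma 3.** *Let $\mathcal L_i(x)=\Delta\phi_i+\rho\phi_{i'}-t\lambda^2\rho^2$. For small $\lambda$,*

$$\|x\|\le C(\|\mathcal Lx\|_*+|\ell(x)|).$$

*There is also $r_1>0$ such that, whenever $\|x\|,\|x'\|\le r_1$,*

$$\|x-x'\|\le C\big(\|\mathcal E(x)-\mathcal E(x')\|_*+|\ell(x-x')|\big). \tag{12}$$

*Proof.* Suppose $\lambda\to0$ and $\|x\|=1$, while $\|\mathcal Lx\|_*+|\ell(x)|\to0$. The functions $\phi_i(\lambda y)$ have local weak limits $\Phi_i\in H^1(S^2)$, and $t\to t_0$, with

$$\Delta\Phi_i+\rho_0\Phi_{i'}=t_0\rho_0^2.$$

This holds on the whole sphere, because a point has zero capacity.

Subtracting the equations gives $(\Delta-\rho_0)(\Phi_1-\Phi_2)=0$, so $\Phi_1=\Phi_2$. Testing with $Z_0$ gives $t_0=0$. Hence $\Phi_1$ is a combination of the first spherical harmonics $Z_j$, and the condition on $\ell$ makes it zero.

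Local compactness and the bound on $|\phi_i|_4$ now give $|\phi_i|_2\to0$. Testing $\mathcal L_ix$ with $\phi_i$ yields $\|x\|\to0$, a contradiction.

For (12), write $\mathcal E_i=R_{i'}+\mathcal L_i+N_i$, where

$$N_i=\rho\big[h_{i'}(e^{\phi_{i'}}-1)-\phi_{i'}\big]-t\lambda^2\rho^2\big(h_1h_2e^{\phi_1+\phi_2}-1\big).$$

We have $|h_i-1|\le Cd$ and $\lambda^2\rho\le8$. By (10) and Hölder's inequality, $N$ has Lipschitz constant $O(\lambda+r_1)$ on the ball $\|x\|\le r_1$. This proves (12). ∎

**Lemma 4.** *For a sequence bubbling at $q$, one can choose $\xi\to q$ and $\lambda\to0$ so that $\ell(x)=0$ and $\|x\|\to0$.*

*Proof.* Try $\lambda=s\lambda_q$ and $\xi=x_q+\lambda_qe$. By (4),

$$\phi_i(\lambda y)\to\log\frac{s^2\rho_0(e+sy)}{\rho_0(y)}$$

locally uniformly in $(s,e,y)$. At $(s,e)=(1,0)$ the limit vanishes, and its derivatives in $s$ and $e_j$ are $2Z_0$ and $-2Z_j$. Brouwer degree gives parameters $(s,e)\to(1,0)$ with $\ell(x)=0$. For these parameters $t\to0$ and $\ell_0(\phi_i)\to0$.

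The function $v_i+8\pi G(\cdot-p_i)$ has bounded oscillation away from $q$. So (4) gives $e^{v_i(\xi+z)}\le C\rho(1+d/\lambda)$ on all of $\Omega$.

Thus $\rho^{-1}\Delta\phi_i$ is $O(1+d/\lambda)$, and it tends to zero locally in $y=z/\lambda$. Dominated convergence gives $|\rho^{-1}\Delta\phi_i|_{3/2}\to0$. Testing with $\phi_i-\ell_0(\phi_i)$ gives $\|\nabla\phi_i\|_{L^2}\to0$. ∎

### 5.2 The equation for $t$

Testing $\mathcal E_1+\mathcal E_2=0$ with $Z$ gives

$$\Big(\frac{64\pi}3+O(\lambda+\|x\|)\Big)t=\sum_i\int Z\big(\Delta\phi_i+h_i\rho e^{\phi_i}-\tilde\rho\big). \tag{13}$$

On $B_{r_0}$ we have $\Delta Z=-\rho Z$. Outside, $Z=-1+O(\lambda^2)$ and $\Delta Z=\tilde\rho+O(\lambda^4)$. Hence

$$\Delta Z+h_i\rho Z=R_iZ+O(\lambda^2\rho). \tag{14}$$

Take a bubbling sequence, with parameters from Lemma 4, and put $b^2=b_1^2+b_2^2$. By (11) and (12) with $x'=0$, we have $\|x\|\le C(b\lambda+\lambda^{7/4})$. By (10), (11) and (14), the right side of (13) is

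$$\sum_i\int R_iZ+O(b^2\lambda^2+\lambda^{7/2}).$$

On $B_{r_0}$, $h_i$ is the squared modulus of a holomorphic function. Its mean on $|z|=r$ is therefore $1+b_i^2r^2+r^4\gamma_{a_i}(r)$, with $\gamma_a(r)$ continuous in $(a,r)$. Also $\int_{\Omega\setminus B_{r_0}}\tilde\rho=8\pi\lambda^2/r_0^2+O(\lambda^4)$. It follows that

$$\int R_iZ=-16\pi b_i^2\lambda^2\big(\log\tfrac1\lambda+O(1)\big)-8\lambda^2\widehat D(a_i)+o(\lambda^2),$$

where

$$\widehat D(a)=\int_{B_{r_0}}\gamma_a+\int_{\Omega\setminus B_{r_0}}W_a-\frac\pi{r_0^2}.$$

The function $\widehat D$ is continuous, and it equals $D$ at critical points of $G$. Since $t>0$, (13) gives

$$2\pi b^2\big(\log\tfrac1\lambda+O(1)\big)+\widehat D(a_1)+\widehat D(a_2)\le o(1).$$

By Theorem 3, $a_1\to a$ and $a_2\to-a$, where $a=p_1-q=q-p_2$. The last inequality forces $b\to0$, so $a$ is critical. It then gives $D(a)\le0$. By Lemma 1, $a$ is a global minimum point. This proves necessity in Theorem 1. ∎

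## 6. Proof of Theorem 2

Take $\xi=q$. Then $a_1=a$, $a_2=-a$, $b_1=b_2=0$ and $h_2(z)=h_1(-z)$.

### Step 1: a curve of solutions

Restrict to pairs with $\phi_2(z)=\phi_1(-z)$. The two equations are then equivalent, and $\ell_1,\ell_2$ vanish on $\phi_1+\phi_2$.

The map $(\phi_1,t)\mapsto(\mathcal L_1x,\ell_0(\phi_1))$ is Fredholm of index zero from $H^1\times\mathbb R$ to $H^{-1}\times\mathbb R$. By Lemma 3 it has a uniformly bounded inverse. The contraction principle and (11) give, for every small $\lambda$, a solution $x_\lambda=(\phi_1,\phi_2,t(\lambda))$ with

$$\mathcal E(x_\lambda)=0,\qquad\ell(x_\lambda)=0,\qquad\|x_\lambda\|\le C\lambda^{7/4}.$$

Applying $(\lambda\partial_\lambda)^j$ to any of $\rho$, $\tilde\rho$, $\lambda^2\rho^2$ or $\lambda^{-2}\chi(z/\lambda)$ gives $O_j(\rho)$. By (10), all derivatives of $(\mathcal E,\ell)$ in $(x,\log\lambda)$ are therefore uniformly bounded along the curve. The implicit function theorem shows that $t(\lambda)$ is smooth, with

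$$|(\lambda\partial_\lambda)^jt|\le C_j\quad\text{for all }j. \tag{15}$$

To obtain solutions of (1) we need $t>0$. We shall prove

$$t(\lambda)=C_a\lambda^4+O(\lambda^{17/4}). \tag{16}$$

### Step 2: a recentred exact solution

We use the solutions of the scalar mean field equation given by Liouville's formula, as in [LW1].

Take $F$ from Lemma 1 and write $F=c_0+1/w$, so that now $w=z+O(z^3)$. We may assume that $w$ is univalent on $B_{2r_0}$. Define $\lambda'=\lambda+O(\lambda^3)$ and $\eta\in\mathbb C=\mathbb R^2$ by

$$\lambda=\frac{\lambda'}{1+\lambda'^2|c_0|^2},\qquad\eta=-\lambda\lambda'\bar c_0=-2\pi\lambda^2\nabla G(2a)+O(\lambda^4).$$

Completing the square gives

$$e^U:=\frac{8\lambda'^2|F'|^2}{(1+\lambda'^2|F|^2)^2}=\frac{8\lambda^2|w'|^2}{(\lambda^2+|w-\eta|^2)^2}. \tag{17}$$

The function $U$ is periodic and solves $\Delta U+e^U=8\pi\delta_a$.

Write $e^U=\kappa e^{\tilde U}$ with $\kappa=e^{-8\pi G(\cdot-a)}$. Both $\kappa$ and $\tilde U$ are smooth, and $\nabla\kappa(0)=0$. Define smooth functions $K$ and $\psi$ by

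$$K=h_1\rho e^\psi=\kappa(z)e^{\tilde U(z+\eta)}.$$

Outside $B_{r_0}$, the first formula in (17) gives $\psi=O(\lambda^2)$.

Inside, $K=e^{U(z+\eta)}\kappa(z)/\kappa(z+\eta)$, and we use the second formula. Replacing $w(z+\eta)-\eta$, $w'(z+\eta)$, $\kappa(z+\eta)$ by $w(z)$, $w'(z)$, $\kappa(z)$ changes $K$ by a factor $1+O(\lambda^2(d+\lambda))$. Also $h_1=|z/w|^4|w'|^2$, and $z/w=1+c_1z^2+O(z^3)$ for some $c_1$. Therefore

$$\begin{aligned}\psi&=-2\log\frac{|z|^2+\lambda^2|z/w|^2}{|z|^2+\lambda^2}+O(\lambda^2(d+\lambda))\\&=-\frac{4\lambda^2\operatorname{Re}(c_1z^2)}{\lambda^2+|z|^2}+O(\lambda^2(d+\lambda)).\end{aligned}$$

In particular, on $\Omega$,

$$|\psi|\le C\lambda^2,\qquad|\psi(z)-\psi(-z)|\le C\lambda^2(d+\lambda),\qquad\ell_0(\psi)=O(\lambda^3). \tag{18}$$

The equation for $U$ gives

$$E:=\Delta\psi+K-\tilde\rho=\big(\kappa(z)-\kappa(z+\eta)\big)e^{\tilde U(z+\eta)}.$$

Hence $|E|\le C\lambda^2(d+\lambda)\rho$, and so $\|E\|_*\le C\lambda^3$. Testing with $\psi$ shows that $\|\psi\|\to0$.

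### Step 3: the contribution of the translation

Put $H=D^2G(a)[\eta,\eta]$. We claim that

$$\int ZE=64\pi^2H+O(\lambda^5). \tag{19}$$

By (18), $e^{\tilde U(z+\eta)}=\rho(1+O(d^2+\lambda^2))/\kappa(0)$. Its integral against a fixed smooth function $\varphi$ is thus $8\pi\varphi(0)/\kappa(0)+O(\lambda)$. The same holds with an extra factor $1+Z$, because $\int\rho_0Z_0=0$. Note also that $D^2\kappa(0)=-8\pi\kappa(0)D^2G(a)$.

The equation for $\tilde U$ gives

$$\int e^{\tilde U}\nabla\kappa=\int\big(\Delta\tilde U-8\pi/|\Omega|\big)\nabla\tilde U=0.$$

Expanding $\kappa$ about $z+\eta$ in the formula for $E$, we therefore get

$$\int E=\frac12\int e^{\tilde U}D^2\kappa[\eta,\eta]+O(\lambda^6)=-32\pi^2H+O(\lambda^5).$$

Expanding about $z$ instead gives

$$\int(1+Z)E=-\int(1+Z)e^{\tilde U(z+\eta)}\,\eta\cdot\nabla\kappa+32\pi^2H+O(\lambda^5).$$

Consider the integral on the right. The region outside $B_{r_0}$ contributes $O(\lambda^6)$. Inside, the integrand is

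$$(1+Z)\rho\,\big(1+O(d^2+\lambda^2)\big)\,\eta\cdot\nabla\log\kappa.$$

The function $\eta\cdot\nabla\log\kappa$ is harmonic and vanishes at $0$, so its circular means vanish. Since $1+Z=2\lambda^2/(\lambda^2+d^2)$, what remains is $O(\lambda^4\int\rho d)=O(\lambda^5)$. Subtracting the two expansions proves (19).

### Step 4: the interaction of the two components

Let $\psi_1,K_1,E_1$ be $\psi,K,E$, and let $\psi_2,K_2,E_2$ be their reflections under $z\mapsto-z$.

We have $h_2-h_1=O(d^3)$, so $W_{-a}-W_a=O(1/d)$. By (18), both $K_2-K_1$ and $R_2-R_1$ equal

$$8\lambda^2(W_{-a}-W_a)+O\Big(\frac{\lambda^4}{d(d+\lambda)^2}\Big).$$

The error term is $O(\lambda^{5/2})$ in $L^{4/3}(\Omega)$.

Let $\Theta$ be the odd solution of $-\Delta\Theta=K_2-K_1$. Then $\Theta=8\lambda^2\Theta_a+O(\lambda^{5/2})$ in $W^{2,4/3}$, which embeds in $C^{1/2}\cap H^1$. Since $\Theta(0)=0$, we have $|\Theta|\le C\lambda^2d^{1/2}$. Consequently

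$$|\Theta|_3\le C\lambda^{5/2},\qquad\int(R_2-R_1)\Theta=64\lambda^4\int|\nabla\Theta_a|^2+O(\lambda^{9/2}). \tag{20}$$

Consider the approximate solution $x^0=(\psi_1+\Theta,\ \psi_2-\Theta,\ 0)$. It satisfies $\|x^0\|\to0$, $\ell(x^0)=O(\lambda^3)$ and

$$\mathcal E_1(x^0)=E_1+K_2(e^{-\Theta}-1),\qquad\mathcal E_2(x^0)=E_2+K_1(e^\Theta-1).$$

Thus $\|\mathcal E(x^0)\|_*\le C\lambda^{5/2}$, and (12) gives $\|x_\lambda-x^0\|\le C\lambda^{5/2}$. In terms of $\zeta_i=\phi_i-\psi_i$,

$$\|\zeta_1-\Theta\|+\|\zeta_2+\Theta\|+|\zeta_1|_3+|\zeta_2|_3\le C\lambda^{5/2}. \tag{21}$$

The $i$-th term on the right of (13) equals

$$\int ZE_i+\int(\Delta Z+K_iZ)\zeta_i+O(|\zeta_i|_3^2).$$

Since $b_i=0$, we have $R_i(1+Z)=O(\lambda^2\rho)$. So (14) and (18) give $\Delta Z+K_iZ=-R_i+O(\lambda^2\rho)$. Using (21) and $\|R_i\|_*\le C\lambda^{7/4}$, we obtain

$$\Big(\frac{64\pi}3+O(\lambda)\Big)t=2\int ZE+\int(R_2-R_1)\Theta+O(\lambda^{17/4}).$$

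Inserting (19), (20) and the expansion of $\eta$ proves (16). The constant $C_a$ is positive because $W_a\ne W_{-a}$ and $D^2G(a)$ is positive definite.

### Step 5: existence and the profile

Put $e(s)=t(e^s)-C_ae^{4s}$. On intervals of length $1$, the Landau–Kolmogorov interpolation inequality and (15) give

$$\sup|e'|\le C_j(\sup|e|)^{1-1/j}.$$

Take $j=18$. Since $\frac{17}4\cdot\frac{17}{18}>4$, (16) gives $\lambda t'(\lambda)=(4C_a+o(1))\lambda^4$.

Hence $\varepsilon^2=\lambda^2t(\lambda)$ is positive and strictly increasing for small $\lambda$. Each small $\varepsilon$ corresponds to exactly one point of the curve. By elliptic regularity, this point is a solution of (1).

The equation gives

$$|\Delta\phi_i|\le C\rho\big(d^2+|e^{\phi_{i'}}-1|+te^{\phi_1+\phi_2}\big).$$

Since $\|\rho\varphi\|_{L^{4/3}}\le C\lambda^{-1/2}|\varphi|_{4/3}$, we get $\|\Delta\phi_i\|_{L^{4/3}}\le C\lambda$. Thus $\|\phi_i\|_\infty\le C\lambda$, and

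$$v_i(q+z)=\log(h_i\rho)+O(\lambda)\quad\text{uniformly on }\Omega.$$

This proves bubbling and the stated profile. It also shows that the solutions are fully bubbling of Liouville type in the sense of [HZ].

### Step 6: uniqueness

Let $\tilde v_i=v_i+8\pi G(\cdot-p_i)$, and let $\mu_i$ be as in §3. Every solution of (1) satisfies

$$\int(\Delta\tilde v_1\nabla\tilde v_2+\Delta\tilde v_2\nabla\tilde v_1)=0.$$

Also, $\mu_1\nabla v_2+\mu_2\nabla v_1$ is the gradient of a smooth periodic function. Together these facts give $\sum_i\int\mu_{i'}\nabla G(\cdot-p_i)=0$. In our coordinates this reads

$$\mathcal K(\xi,x):=\sum_i\int\rho e^{\phi_i}\big(1-t\lambda^2\rho h_{i'}e^{\phi_{i'}}\big)\,h_i\nabla G(z+\xi-p_i)=0.$$

The product $h_i\nabla G(z+\xi-p_i)$ is smooth in $(z,\xi)$. By (10), $\mathcal K$ is uniformly Lipschitz in small $x$. Moreover $\partial_\xi\mathcal K\to16\pi D^2G(a)$ as $\xi\to q$ and $\lambda,\|x\|\to0$.

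Take any sequence bubbling at $q$, with parameters $(\xi,\lambda,x)$ from Lemma 4, and compare it with $(q,\lambda,x_\lambda)$. Changing $\xi$ to $q$ changes $h_i$ by $O(|\xi-q|d)$. So (12) gives

$$\|x-x_\lambda\|\le C\lambda|\xi-q|.$$

Therefore

$$0=\mathcal K(\xi,x)-\mathcal K(q,x_\lambda)=16\pi D^2G(a)(\xi-q)+o(|\xi-q|).$$

By Lemma 1, $D^2G(a)$ is invertible. Hence eventually $\xi=q$ and $x=x_\lambda$. The argument applies to every subsequence, which proves Theorem 2. ∎

## 7. Sufficiency in Theorem 1

Let $a=p_1-q=q-p_2$ be a global minimum point of $G$. If $2a\ne0$, Theorem 2 gives solutions bubbling at $q$.

If $2a=0$, then $p_1=p_2=p$. By Lemma 1, $G$ has three critical points and $a$ is its only minimum point. Taking $u_1=u_2$ reduces (1) to

$$\Delta u+\varepsilon^{-2}e^u(1-e^u)=8\pi\delta_p.$$

Existence in this case follows from three known results.

- By [NT], for small $\varepsilon$ this equation has solutions with $e^u\to0$ as $\varepsilon\to0$.
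- By [CK], any sequence of solutions with $\varepsilon\to0$ has a subsequence of one of three kinds: $u\to0$ locally uniformly off $p$; or $u-2\log\varepsilon+8\pi G(\cdot-p)$ is uniformly bounded; or the subsequence is bubbling.
- By [LW1], the equation $\Delta v+e^v=8\pi\delta_p$ has no solution when $G$ has three critical points.

For the solutions of [NT], the first kind is impossible. The second would give a solution of the mean field equation in the limit. So a subsequence is bubbling. By the necessity proved in §5, its blow-up point is $p-a=q$. ∎
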